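\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\newcommand{\CC}{\mathcal C}
\newcommand{\Ct}{\widetilde C}
\newcommand{\Hb}{\overline H}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title[Shuffle algebras and configuration spaces]
{Shuffle Algebras and the Homology of $C((M,M_o)\times\R^n;X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Wu's formula for the homology of $C((M,M_o)\times\R^n;X)$ over a field is
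derived from Poincar\'e duality and the fact that a shuffle algebra is a
truncated symmetric algebra. The argument also determines exactly which
non-orientable pairs satisfy the formula.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a short proof of a theorem of J.~Wu \cite{Wu}, which expresses
the homology of $C((M,M_o)\times\R^n;X)$ as a tensor product of homologies of
iterated loop spaces. All fields and all label spaces are treated at once, and
the multiplicative statement follows from naturality.

Write $\Ct^k(A)\subset A^k$ for the space of $k$-tuples of distinct points of
$A$. For a closed subspace $A_o$ and a pointed space $X$, let
\[
C(A,A_o;X)=\Big(\coprod_{k\ge0}\Ct^k(A)\times_{\Sigma_k}X^k\Big)\Big/\approx,
\]
where $\approx$ deletes any point that lies in $A_o$ or carries the label $*$.
Configurations of at most $k$ points form a subspace $F_kC$, and these
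subspaces filter the homology. If $(A,A_o)=(M,M_o)\times\R^n$, an
orientation-preserving embedding $\R\amalg\R\to\R$ in the first coordinate of
$\R^n$ makes the homology a filtered algebra.

Coefficients lie in a field $\F$ of characteristic $p\ge0$. We write $S_*$ for
normalized singular chains and $\sigma$ for the shift of degree by one. The
Koszul sign rule applies throughout. Spaces are compactly generated weak
Hausdorff, and $(X,*)$ is an NDR-pair. We fix a compact smooth triangulated
$m$-manifold $M$, a compact triangulated submanifold $M_o$ and an integer
$n\ge1$, and put $d=m+n$. As is customary, an $M_o$ of positive codimension is
thickened to a closed regular neighbourhood before $C$ is formed (compare
\cite[\S4]{Wu} and Remark~\ref{thin}). Thus $M_o$ is a subcomplex of codimension
zero, possibly empty.

Let $\F^w$ be the orientation system of $M$, and put
\[
\beta_q=\dim H_q(M,M_o;\F),\qquad \beta^w_q=\dim H_q(M,M_o;\F^w).
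\]
For path connected $X$ define
\[
\CC(X)=\bigotimes_{q=0}^m H_*(\Omega^{d-q}S^dX)^{\otimes\beta_q}.
\]
Each factor is filtered by means of the weak equivalence of $H$-spaces
$\Omega^{d-q}S^dX\simeq C(\R^{d-q};S^qX)$ of \cite{May,Segal}. Give $\CC(X)$
the tensor product filtration, and let
$\mathcal D_k(X)=F_k\CC(X)/F_{k-1}\CC(X)$. We shall use the condition
\begin{equation}
\beta_q=\beta_q^w\quad\text{for all }q, \tag{$*$}
\end{equation}
which is automatic if $M$ is orientable or $p=2$.

\begin{theorem}
Assume $(*)$ and let $X$ be path connected.
\begin{enumerate}
\item For $n\ge1$ there is an isomorphism of filtered modules
\[
\CC(X)\cong H_*C((M,M_o)\times\R^n;X).
\]
\item For $n\ge2$ it is an isomorphism of filtered algebras.
\end{enumerate}
\end{theorem}

\begin{theorem}
Assume $(*)$. For every $X$ and every $n\ge1$,
\[
\Hb_*C((M,M_o)\times\R^n;X)\cong\bigoplus_{k\ge1}\sigma^{-2k}\mathcal D_k(S^2X).
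\]
\end{theorem}

These are the main theorems of \cite{Wu}, where $X$ is assumed simply connected
in Theorem~A. Condition $(*)$ does not appear in that preprint, but both
statements are false without it. Example~\ref{rp2} checks this by hand for
$\R P^2$. The next result shows that Theorems A and B cover every pair for which
the original statements are true.

\begin{theorem}
Suppose that $(*)$ fails, and let $X=S^a\vee S^a$ with $a>2d$. Then the
isomorphisms of Theorems A and B do not exist, even as isomorphisms of graded
vector spaces.
\end{theorem}

Wu's proof starts from the theorem of B\"odigheimer, Cohen and Taylor \cite{BCT}
for spherical labels, which rests on the known homology of iterated loop spaces
of spheres. It then uses section spaces, fibrewise forms of Serre's splitting
and of the Hilton--Milnor theorem, a stable splitting, and a handle induction
with Serre spectral sequences. None of these is needed here. The idea is that,
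after Poincar\'e duality, the last factor $\R$ turns the labels into a shuffle
algebra. That algebra is free apart from the relations $u^p=0$. Since the
$p$-th power is additive, what remains is a functor of the chain complex of the
manifold, hence of its homology.

The separate ingredients are known. Duality between configuration spaces and
quotients of symmetric products is used in \cite{BCM,Kallel,RW}, and the last
step above is Dold's argument for symmetric products \cite{Dold}.
Lemma~\ref{loday} identifies the dual side with higher Hochschild homology
\cite{Pir} of a square-zero algebra. Over $\mathbf Q$ this is in Gadish--Hainaut
\cite{GH}, who follow H\^o. Shuffle algebras are applied to configurations in
the plane in \cite{ETW}, and Lemma~\ref{borel} is a case of the Hopf--Borel
structure theorem \cite[\S7]{MM}. Theorem~D is related to a result of Berest,
Ramadoss and Yeung, that higher Hochschild homology of a commutative Hopf
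algebra depends only on the suspension of the space (see \cite{LR}). For $p=0$,
Knudsen \cite{Kn} computes the homology for arbitrary manifolds, and both kinds
of Betti numbers already occur in his answer. I have not found these ingredients
combined into a proof of Wu's theorem.

Section 2 carries out the duality and Section 3 the algebra. Section 4 proves
Theorems A and B when $M$ is orientable over $\F$. Section 5 adds the
orientation twist, which gives the remaining cases and Theorem~C.

\section{Chains on configuration spaces}

Put $V=\Hb_*(X)$. For a pair $(A,A_o)$, let $\Ct^k_j\subset\Ct^k(A)$ be the
subspace where the $j$-th point lies in $A_o$, and let
\[
P_k(A,A_o)=S_*(\Ct^k(A))\Big/\sum_jS_*(\Ct^k_j).
\]
This is a complex of free $\F\Sigma_k$-modules. A quasi-isomorphism between
bounded below free complexes is a chain homotopy equivalence, so it survives
tensoring over $\Sigma_k$. We use this without further comment. The first lemma
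is a multiplicative form of a standard splitting (compare \cite{BCT}).

\begin{lemma}\label{labels}
Let $(A,A_o)$ be the product of a finite simplicial pair with $\R^n$. There is an
isomorphism of algebras
\[
\bigoplus_{k\ge0}H_*\big(P_k(A,A_o)\otimes_{\Sigma_k}V^{\otimes k}\big)\cong H_*C(A,A_o;X),
\]
under which the summands with $k\le r$ form the $r$-th filtration. The product on
the left is the cross product followed by the embedding $A\amalg A\to A$.
\end{lemma}

\begin{proof}
Represent $V$ by cycles in the kernel of $S_*(X)\to S_*(\mathrm{pt})=\F$. The
Eilenberg--Zilber shuffle map gives a $\Sigma_k$-invariant chain map
\[
S_*(\Ct^k(A))\otimes V^{\otimes k}\to S_*(\Ct^k(A)\times X^k)\to S_*(F_kC).
\]
It kills $S_*(\Ct^k_j)\otimes V^{\otimes k}$, because the map
$\Ct^k_j\times X^k\to F_kC$ does not depend on the $j$-th label. So we have
compatible maps
\[
\bigoplus_{k\le r}P_k\otimes_{\Sigma_k}V^{\otimes k}\to S_*(F_rC).
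\]
The space $F_rC$ is obtained from $F_{r-1}C$ by attaching
$\Ct^r(A)\times_{\Sigma_r}X^r$ along the subspace where some point lies in $A_o$
or some label is $*$. The inclusion of that subspace is a cofibration, the
$\Ct^r_j$ are subpolyhedra, and $\Sigma_r$ acts freely. By excision and the
K\"unneth theorem,
$P_r\otimes_{\Sigma_r}V^{\otimes r}\to S_*(F_rC,F_{r-1}C)$ is therefore a
quasi-isomorphism. Now use induction on $r$ and pass to the colimit. Products
are preserved since the shuffle map is associative and symmetric.
\end{proof}

We call $k$ the \emph{weight}. Fix a homogeneous basis $\{v_i\}$ of $V$, and let
$E$ have a basis $\{e_i\}$ of weight one with
\[
|e_i|=-(|v_i|+d).
\]
Everything built from $V$ or $E$ is also graded by the number of occurrences of
each index $i$, and our maps preserve this multigrading. The symbol $(-)^\vee$
denotes the direct sum of the duals of the multigraded pieces, with degrees
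negated. Thus $E^\vee=\sigma^dV$. All pieces that we dualize are finite
dimensional, so no finiteness assumption on $X$ is needed.

For a pointed space $Y$, let $\Delta_k\subset Y^k$ consist of the tuples with a
repeated entry or an entry $*$, and define
\[
h(Y)=\bigoplus_{k\ge0}H_*\big(S_*(Y^k,\Delta_k)\otimes_{\Sigma_k}E^{\otimes k}\big).
\]
Concatenation of tuples makes $h(Y)$ a graded commutative algebra. A pointed
homotopy $f_t$ gives equivariant homotopies of pairs $f_t^k$, so $h$ is a
homotopy functor. Multiplying the maps induced by the two inclusions gives
\[
\kappa:h(Y)\otimes h(Y')\to h(Y\vee Y').
\]

Let $Z=\inte M-\inte M_o$, where $\inte$ removes the manifold boundary. This is
a closed subset of $\inte M$. Its one-point compactification
$Z^+=(M-\inte M_o)/\partial M$ is the realization of a finite simplicial set.

\begin{proposition}\label{dual}
Let $M$ be oriented over $\F$, and let $Y=(Z\times\R^n)^+=Z^+\wedge S^n$. There
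is a weight-preserving isomorphism
\[
H_*C((M,M_o)\times\R^n;X)\cong h(Y)^\vee .
\]
The product is dual to $\kappa^{-1}\circ h(c)$, where $c:Y\to Y\vee Y$ is the
collapse map of the embedding $\R\amalg\R\to\R$.
\end{proposition}

\begin{proof}
Put $(A,A_o)=(M,M_o)\times\R^n$ and $(W,W_o)=(\inte M,\inte M_o)\times\R^n$. The
space $\Ct^k(A)$ and each intersection of the $\Ct^k_j$ is a manifold with
boundary, whose interior is the corresponding space for $(W,W_o)$. The inclusion
of the interior of a manifold is a homotopy equivalence. By Mayer--Vietoris,
$P_k(W,W_o)\to P_k(A,A_o)$ is a quasi-isomorphism. Since $W_o$ is open,
Lemma~\ref{labels} identifies the weight $k$ part of the homology with the
homology with local coefficients $H_*(B,B-D;V^{\otimes k})$, where
\[
B=\Ct^k(W)/\Sigma_k,\qquad D=\Ct^k(Z\times\R^n)/\Sigma_k=(Y^k-\Delta_k)/\Sigma_k .
\]

We use Poincar\'e duality in the following form \cite[Ch.~V]{Br}. If $D$ is
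closed in a $b$-manifold $B$ without boundary, $\mathcal O$ is the orientation
system of $B$, and $\mathcal L$ is a local system, then
\[
H_i(B,B-D;\mathcal L)\cong H_c^{b-i}(D;\mathcal L\otimes\mathcal O).
\]
This isomorphism respects cross products, and it carries maps induced by open
embeddings to extension by zero.

Here $b=dk$ and $\mathcal O$ is given by the character $\sgn^d$. As graded
$\Sigma_k$-modules,
\[
\sigma^{dk}V^{\otimes k}\otimes\sgn^d\cong(\sigma^dV)^{\otimes k}=(E^{\otimes k})^\vee .
\]
Each $\sigma^d$ stands for one copy of the fundamental class of $W$, so this
identification respects cross products, signs included. The pair
$(Y^k,\Delta_k)$ is a finite $\Sigma_k$-CW pair with free action off $\Delta_k$.
Hence $H_c^*(D;(E^{\otimes k})^\vee)$ is computed, in each multidegree, by
\[
\Hom_{\Sigma_k}\big(S_*(Y^k,\Delta_k),(E^{\otimes k})^\vee\big)
=\big(S_*(Y^k,\Delta_k)\otimes_{\Sigma_k}E^{\otimes k}\big)^\vee .
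\]
This gives the isomorphism.

A configuration in two disjoint copies of $Z\times\R^n$ is a pair of
configurations, and $\kappa$ is the K\"unneth isomorphism for this
decomposition. So the cross product is dual to $\kappa^{-1}$. Extension by zero
along the embedding of the two copies is dual to $h(c)$.
\end{proof}

\section{A decomposition theorem}

Let $R$ be an augmented graded commutative algebra. For a pointed set $J$ let
\[
L(J;R)=\bigotimes_{s\in J-*}R
\]
be the coproduct of copies of $R$, with inclusions $\iota_s$. A pointed map $f$
acts by $\iota_s\mapsto\iota_{f(s)}$, where $\iota_*$ means the augmentation.
Clearly $L(J\wedge J';R)=L(J;L(J';R))$. For a pointed simplicial set $K$ we get a
simplicial algebra $L(K;R)$. We write $N$ for the normalized chain complex and
$\pi_*$ for its homology, graded by total degree. The shuffle map makes both
into commutative algebras.

Let $\Lambda=\F\oplus E$ be the algebra with $E\cdot E=0$.

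\begin{lemma}\label{loday}
There is a natural isomorphism of algebras $h(|K|)\cong\pi_*L(K;\Lambda)$.
\end{lemma}

\begin{proof}
Expanding the tensor product gives
\[
L(J;\Lambda)=\bigoplus_{k\ge0}\big(\F[J^k]/\F[\Delta_k]\big)\otimes_{\Sigma_k}E^{\otimes k},
\]
where $\iota_{s_1}(x_1)\cdots\iota_{s_k}(x_k)$ corresponds to
$(s_1,\dots,s_k)\otimes x_1\otimes\dots\otimes x_k$. Such a product vanishes if
two of the $s_j$ coincide or one is $*$, so the identification is natural and
multiplicative. Apply it to each $K_i$, and compare the simplicial and singular
chains of $(K^k,\Delta_k)$.
\end{proof}

Let $\Sh=\bigoplus_{j\ge0}(\sigma E)^{\otimes j}$ be the shuffle algebra: the
product of two words is the signed sum of their shuffles.

\begin{lemma}\label{susp}
There is a natural isomorphism of algebras
\[
\pi_*L(K\wedge S^1;\Lambda)\cong\pi_*L(K;\Sh).
\]
\end{lemma}

\begin{proof}
Take $S^1=\Delta[1]/\partial\Delta[1]$. Then $L(S^1;\Lambda)$ is the bar
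construction, with $\Lambda^{\otimes j}$ in simplicial degree $j$. Its
normalization is $E^{\otimes j}$ in that degree. The differential is zero, since
each face multiplies two factors or applies the augmentation to one. Thus
$NL(S^1;\Lambda)=\Sh$ as algebras.

For a pointed set $J$ the shuffle map
\[
L(J;\Sh)\longrightarrow NL(J;L(S^1;\Lambda))=NL(J\wedge S^1;\Lambda)
\]
is a quasi-isomorphism. This is the Eilenberg--Zilber theorem if $J$ is finite,
and follows by a filtered colimit in general. It is the map of commutative
algebras which is $N\iota_s$ on the factor $s$, so it is natural in $J$.

Put $J=K_i$ and form total complexes. We obtain a quasi-isomorphism from
$NL(K;\Sh)$ to the total complex of the bisimplicial algebra
$(i,j)\mapsto L(K_i\wedge S^1_j;\Lambda)$. By the bisimplicial
Eilenberg--Zilber theorem \cite[\S8.5]{We}, the shuffle map from this total
complex to the normalization of the diagonal $L(K\wedge S^1;\Lambda)$ is a
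quasi-isomorphism. Both maps are multiplicative, because shuffle maps are
associative and symmetric.
\end{proof}

For a graded vector space $U$, let $T(U)$ be the graded symmetric algebra on $U$,
divided by the $p$-th powers of the homogeneous elements of $U$ if $p>0$. The
$p$-th power is additive, so it suffices to impose these relations on a basis.
Hence $T$ takes direct sums to tensor products. Writing
$\overline\F[J]=\F[J]/\F[*]$, we get an isomorphism, natural in $J$,
\begin{equation}\label{lin}
L(J;T(U))=T(\overline\F[J]\otimes U).
\end{equation}

\begin{lemma}\label{borel}
Let $I$ be the augmentation ideal of $\Sh$, and let $U$ be a multigraded
complement to $I^2$ in $I$. Then $\Sh\cong T(U)$.
\end{lemma}

\begin{proof}
Suppose $p>0$ and let $x$ be a nonempty word. If $p$ and $|x|$ are odd, then
$x^2=0$. Otherwise $x^p$ is a sum over the shuffles of $p$ copies of $x$. Cyclic
permutation of the copies acts freely on these shuffles and does not change the
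terms, so $x^p=0$. By additivity the same holds for every homogeneous $x\in I$.
In every characteristic we therefore have an algebra map $\varphi:T(U)\to\Sh$,
and it is onto by induction on weight.

Suppose $f\neq0$ is a homogeneous element of least weight in $\ker\varphi$. Write
$f$ as a polynomial in a homogeneous basis of $U$, and let $u$ be a variable of
greatest weight occurring in $f$. Let $\lambda:\Sh\to\F$ be the linear form with
$\lambda(u)=1$ that vanishes on $1$, on $I^2$ and on the other basis elements.
Deconcatenation of words, $\delta:\Sh\to\Sh\otimes\Sh$, is an algebra map, so
$\partial=(\lambda\otimes1)\delta$ is a graded derivation. It lowers weight by
the weight of $u$. Hence $\partial u=1$, and $\partial u'=0$ for every other
variable $u'$ of $f$. It follows that
\[
\varphi(\partial f/\partial u)=\partial\varphi(f)=0 .
\]
The positive exponents of $u$ in $f$ are nonzero in $\F$, so
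$\partial f/\partial u\ne0$. This contradicts the choice of $f$.
\end{proof}

Recall the Dold--Kan theorem \cite{Dold}, \cite[\S8.4]{We}: $N$ is an equivalence
from simplicial vector spaces to non-negatively graded chain complexes, and
simplicial homotopy corresponds to chain homotopy. Let $\Gamma$ be its inverse.
For a non-negatively graded vector space $H$, regarded as a complex with zero
differential, define
\[
\Phi(H)=\pi_*T(\Gamma H\otimes U),
\]
where $T$ is applied in each simplicial degree. The functor $\Phi$ is built from
$E$ alone.

\begin{theorem}
For pointed CW complexes $K$ there is a natural isomorphism of algebras
\[
h(K\wedge S^1)\cong\Phi(\Hb_*K).
\]
Moreover, multiplication is an isomorphism
$\kappa:\Phi(H)\otimes\Phi(H')\to\Phi(H\oplus H')$.
\end{theorem}

\begin{proof}
Since $h$ is a homotopy functor, we may replace $K$ by $|\Sing K|$. The three
lemmas and \eqref{lin} give natural isomorphisms
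\[
h(K\wedge S^1)\cong\pi_*L(\Sing K;\Sh)\cong\pi_*T(\overline\F[\Sing K]\otimes U).
\]
Over a field, a complex is homotopy equivalent to its homology, and two chain
maps that agree on homology are homotopic. So there is a simplicial homotopy
equivalence $\Gamma\Hb_*K\to\overline\F[\Sing K]$, natural up to homotopy. Any
functor applied in each simplicial degree, in particular $T(-\otimes U)$,
preserves simplicial homotopies. This proves the first assertion. The second
follows from the Eilenberg--Zilber theorem, as $T$ takes sums to tensor products.
\end{proof}

\section{Proofs of Theorems A and B in the oriented case}

The diagonal $H\to H\oplus H$ induces a coproduct
\[
\Phi(H)\longrightarrow\Phi(H\oplus H)\xrightarrow{\ \kappa^{-1}\ }\Phi(H)\otimes\Phi(H).
\]
It is a natural algebra map, so $\kappa$ respects coproducts. For finite
dimensional $H$ and $H'$, the duals are therefore algebras, and
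\begin{equation}\label{exp}
\Phi(H\oplus H')^\vee\cong\Phi(H)^\vee\otimes\Phi(H')^\vee\quad\text{as algebras.}
\end{equation}
From now on put
\[
H=\bigoplus_{q=0}^m(\sigma^{d-1-q}\F)^{\beta_q}.
\]

\begin{proof}[Proof of Theorem A for $M$ oriented over $\F$]
Let $K=Z^+\wedge S^{n-1}$. Poincar\'e duality gives
$\Hb^{m-q}(Z^+)\cong H_q(M,M_o)$, so $\Hb_*K\cong H$. By Proposition~\ref{dual}
and Theorem~D,
\begin{equation}\label{main}
H_*C((M,M_o)\times\R^n;X)\cong\Phi(H)^\vee .
\end{equation}
If $n\ge2$, the collapse map $c$ does not involve the last coordinate. It is then
the suspension of a pinch map $K\to K\vee K$, which induces the diagonal on
$\Hb_*K$. By the naturality in Theorem~D, \eqref{main} is an isomorphism of
algebras.

Now apply \eqref{main} to the cube $[0,1]^{m-q}$, with empty submanifold and
labels in $S^qX$. The dimension drops by $q$ and the degrees of the labels rise
by $q$, so $E$ and $\Phi$ are unchanged. Hence
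\[
H_*C(\R^{d-q};S^qX)\cong\Phi(\sigma^{d-1-q}\F)^\vee ,
\]
multiplicatively if $n\ge2$. Together with \eqref{exp} this gives
\begin{equation}\label{model}
\CC(X)\cong\Phi(H)^\vee .
\end{equation}
Combine \eqref{main} and \eqref{model}. Both preserve weight, and hence preserve
the filtration by Lemma~\ref{labels}.
\end{proof}

\begin{proof}[Proof of Theorem B from Theorem A]
Replacing $X$ by $S^2X$ replaces the $\Sigma_k$-module $V^{\otimes k}$ by
$\sigma^{2k}V^{\otimes k}$. So it shifts the weight $k$ summand of
Lemma~\ref{labels} by $2k$. By Theorem~A the shifted summand is
$\mathcal D_k(S^2X)$.
\end{proof}

\section{Non-orientable manifolds}

Split $U=U^{\odd}\oplus U^{\ev}$ by the parity of the weight. Define
$\Phi^{\odd}$ and $\Phi^{\ev}$ like $\Phi$, with these summands in place of $U$.
Then $\Phi=\Phi^{\odd}\otimes\Phi^{\ev}$, compatibly with coproducts. Define
$H^w$ like $H$, with $\beta^w_q$ in place of $\beta_q$.

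\begin{proposition}\label{twist}
For all $(M,M_o)$ and $X$ there is a weight-preserving isomorphism
\[
H_*C((M,M_o)\times\R^n;X)\cong\big(\Phi^{\odd}(H)\otimes\Phi^{\ev}(H^w)\big)^\vee ,
\]
and it is multiplicative if $n\ge2$.
\end{proposition}

\begin{proof}
We run the same argument on the orientation cover. Let $G=\{\pm1\}$, and consider
pointed $G$-sets and $G$-CW complexes on which $G$ acts freely away from $*$. For
such a $Y$, let $\Delta_k\subset Y^k$ consist of the tuples with an entry $*$ or
two entries in one orbit. The group $G_k=G^k\rtimes\Sigma_k$ acts freely on
$Y^k-\Delta_k$. It acts on $E^{\otimes k}$, each copy of $G$ by scalar
multiplication. Put
\[
h^G(Y)=\bigoplus_kH_*\big(S_*(Y^k,\Delta_k)\otimes_{G_k}E^{\otimes k}\big).
\]

\emph{Step 1: duality.} Let $\widetilde Z\to Z$ be the restriction of the
orientation double cover of $M$, and put $K=\widetilde Z^+\wedge S^{n-1}$ and
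$Y=K\wedge S^1$. In the proof of Proposition~\ref{dual} we now have
$D=(Y^k-\Delta_k)/G_k$. A point of $Y^k-\Delta_k$ is an ordered configuration
with a local orientation at each point, and so it determines a local orientation
of $B$. Thus $\mathcal O|_D$ is given by the character
\[
(\epsilon_1,\dots,\epsilon_k;\tau)\mapsto\epsilon_1\cdots\epsilon_k\sgn(\tau)^d .
\]
The system $\sigma^{dk}V^{\otimes k}\otimes\mathcal O$ on $D$ is therefore given
by the $G_k$-module $(E^{\otimes k})^\vee$. The orientation was used nowhere
else, so Proposition~\ref{dual} holds with $h^G(Y)$ in place of $h(Y)$.

\emph{Step 2: algebra.} For $R$ graded by weight, let $L^G(J;R)$ be the quotient
of $L(J;R)$ by the relations $\iota_{-s}(x)=(-1)^k\iota_s(x)$, for $x$ of weight
$k$. A choice of orbit representatives identifies it with $L(J/G;R)$. The maps of
Lemma~\ref{loday}, Lemma~\ref{susp} and \eqref{lin} respect these relations, so
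they induce maps natural in $J$:
\begin{align*}
L^G(J;\Lambda)&\cong\bigoplus_k\big(\F[J^k]/\F[\Delta_k]\big)\otimes_{G_k}E^{\otimes k},\\
L^G(J;\Sh)&\to NL^G(J\wedge S^1;\Lambda),\\
L^G(J;T(U))&\cong T(\F^-[J]\otimes U^{\odd})\otimes T(\F^+[J]\otimes U^{\ev}).
\end{align*}
Here $\F^\pm[J]$ is $\overline\F[J]$ modulo $[-s]=\pm[s]$. After choosing
representatives these are the maps of Section~3 for $J/G$. So the first and third
are isomorphisms and the second is a quasi-isomorphism. The map $|\Sing K|\to K$
is a pointed $G$-homotopy equivalence, being a weak equivalence of $G$-CW
complexes that are free away from $*$. The proof of Theorem~D now gives a natural
isomorphism of algebras
\[
h^G(K\wedge S^1)\cong\Phi^{\odd}(\pi_*\F^-[\Sing K])\otimes\Phi^{\ev}(\pi_*\F^+[\Sing K]).
\]

\emph{Step 3: conclusion.} In degree $d-1-q$ the two arguments on the right are
dual, respectively, to
\[
H_c^{m-q}(Z;\F^w)\cong H_q(M,M_o;\F),\qquad H_c^{m-q}(Z;\F)\cong H_q(M,M_o;\F^w).
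\]
So they are $H$ and $H^w$. For $n\ge2$ the pinch map induces the diagonal on both,
which gives multiplicativity as before.
\end{proof}

\begin{proof}[Proof of Theorems A and B in general]
Under $(*)$ we have $H^w=H$, so Proposition~\ref{twist} is \eqref{main}. Neither
the proof of \eqref{model} nor the deduction of Theorem~B used an orientation of
$M$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $U_2$ be the weight two part of $U$. The weight two parts of the right sides
of Proposition~\ref{twist} and of \eqref{model} are dual to
\[
\Phi^{\odd}(H)_2\oplus(H^w\otimes U_2)\quad\text{and}\quad\Phi^{\odd}(H)_2\oplus(H\otimes U_2).
\]
For $X=S^a\vee S^a$ these are finite dimensional. In weight two, $\Sh$ has
dimension $4$ and $I^2$ has dimension at most $3$. So $U_2$ is nonzero, and it
lies in a single degree. As $H\not\cong H^w$, the two displayed spaces have
different Poincar\'e polynomials.

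Both in $H_*C$ and in $\CC(X)$, weight $k$ lies in degrees from $ka$ to $k(a+d)$.
Since $a>2d$, no other weight meets the degrees of weight two. So the conclusion
of Theorem~A fails additively. The shift used in the proof of Theorem~B, applied
to each factor of $\CC$, identifies the right side of Theorem~B with the positive
weight part of $\CC(X)$. So that conclusion fails too.
\end{proof}

\begin{example}\label{rp2}
Here is a check that uses only Lemma~\ref{labels}. Take $\F=\mathbf Q$,
$M=\R P^2$, $M_o=\emptyset$, $n=2$ and $X=S^4$, and put $W=M\times\R^2$. Then
$\CC(X)=H_*(\Omega^4S^8;\mathbf Q)$ is nonzero in degree $11$. Only weight two can
contribute to $H_{11}C(W;S^4)$, and it contributes the coinvariants of
$H_3(\Ct^2(W))$. Consider the exact sequence
\[
H_4(W^2,\Ct^2(W))\to H_3(\Ct^2(W))\to H_3(W^2).
\]
The first group is $H_0(W;\mathbf Q^w)=0$ by the Thom isomorphism, and the last
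is zero. Hence $H_{11}C(W;S^4)=0$.
\end{example}

\begin{remark}\label{thin}
If $M_o$ has codimension zero in $\partial M$, thickening is unnecessary. Indeed,
passing to the codimension zero pair $(M\cup M_o\times[0,1],\,M_o\times[0,1])$
changes neither the configuration space nor the relative homology.

In general, thickening allows several points to disappear at the same place, and
the formula requires this. Take $M=[-1,1]$, the unthickened $M_o=\{0\}$, and
$n=1$. The spaces $\Ct^2(A)$, $\Ct^2_1$ and $\Ct^2_2$ are homotopy circles, while
$\Ct^2_1\cap\Ct^2_2\simeq S^0$. So $P_2$ has Euler characteristic $2$. For
$X=S^2\vee S^2$ the module $V^{\otimes2}$ has a free summand, and
Lemma~\ref{labels} gives $\Hb_*C\ne0$, although $H_*(M,M_o)=0$.
\end{remark}

\end{document}
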